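\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\tvu}{\tilde{\mathbf{u}}}
\newcommand{\tV}{\tilde V}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
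\newcommand{\cV}{\mathcal{V}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\Td}{\mathbb{T}^3}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\Tr}{T_{\rm reg}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title{Stability of the Navier--Stokes--Fourier system\\ under weak convergence of critical data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Navier--Stokes--Fourier system for a perfect gas on the three--dimensional torus is locally well posed for any measurable initial density bounded above and away from zero, velocity in $L^{3,1}$, and temperature in $L^{3/2,1}$. The life span is lower semi--continuous, and the solution is continuous, under \emph{weak} convergence of the initial mass, momentum and total energy, provided the data do not concentrate. Stability fails if either second Lorentz index is larger than one. As a consequence, we obtain statistical solutions for discontinuous random data.
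\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the way the flow of a compressible, viscous and heat conducting gas depends on its data. Such a flow need not exist for all times: imploding solutions in $\mathbb{R}^3$ are constructed in the recent preprint of Gu and Huang \cite{GH}. A theory of random data must therefore control the life span together with the solution.

Feireisl and Luk\'a\v{c}ov\'a--Medvi\v{d}ov\'a \cite[Theorem 2.1]{FL} proved that the life span is lower semi--continuous if the initial density, temperature and velocity converge in the norm of $W^{1,q}\times W^{2,2}\times W^{2,2}$, $q>3$. They based a concept of statistical solution on this fact. Feireisl et al.\ \cite{FLSY} treated Dirichlet boundary conditions with data in $W^{3,2}$, and observed that the solutions converge strongly. These topologies exclude jumps, fast oscillations, and piecewise constant approximations. Our aim is to remove all derivatives from the initial data and to replace convergence in norm by weak convergence.

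We write the \emph{Navier--Stokes--Fourier} (NSF) \emph{system} for the density $\vr$, the temperature $\vt$ and the velocity $\vu$ in conservative form.

\begin{mdframed}
\begin{itemize}
\item {\bf Balance of mass:}
\begin{equation}\label{mass}
\partial_t\vr+\Div(\vr\vu)=0.
\end{equation}
\item {\bf Balance of momentum:}
\begin{equation}\label{mom}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p=\Div\bS+\vr\vg.
\end{equation}
\item {\bf Balance of total energy:}
\begin{equation}\label{ener}
\partial_t(\vr E)+\Div(\vr E\vu+p\vu-\bS\vu)=\kappa\Delta\vt+\vr(\vg\cdot\vu+Q).
\end{equation}
\item {\bf Constitutive relations:}
\[
p=\vr\vt,\quad E=\tfrac12|\vu|^2+c_v\vt,\quad
\bS=\mu(\nabla\vu+\nabla\vu^t)+\lambda\Div\vu\,\bI,\quad \lambda=\eta-\tfrac23\mu .
\]
\item {\bf Initial data:} $(\vr,\vr\vu,\vr E)(0,\cdot)=(\vr_0,\vm_0,\En_0)$.
\end{itemize}
\end{mdframed}

The spatial domain is $\Td=\mathbb{R}^3/(2\mathbb{Z})^3$, and $c_v>1$, $\mu>0$, $\eta\ge0$, $\kappa>0$ are constants. We denote by $\|\cdot\|_q$ the norm of $L^q(\Td)$, and we set
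\[
\dot f=\partial_tf+\vu\cdot\nabla f,\qquad L=\mu\Delta+(\mu+\lambda)\nabla\Div,\qquad \nu=2\mu+\lambda,\qquad G=\nu\Div\vu-p .
\]
Thus $\Div\bS=L\vu$, $\mu+\lambda>0$, and $G$ is the effective viscous flux. For regular solutions, \eqref{mom} and \eqref{ener} are equivalent to
\begin{equation}\label{noncons}
\vr\dot\vu=L\vu-\nabla p+\vr\vg,\qquad c_v\vr\dot\vt=\kappa\Delta\vt+\bS:\nabla\vu-p\Div\vu+\vr Q .
\end{equation}

\subsection{Regular solutions and conditional regularity}

We rely on the local existence theorem of Cho and Kim \cite{CK} and on the regularity criterion of Feireisl, Wen and Zhu \cite{FWZ}. The following statement is contained in \cite[Theorems 1.1, 1.3 and 2.7]{FL}.

\begin{Theorem}[{\bf Regular solutions}]\label{Treg}
Let $3<q\le6$, $\vr_0\in W^{1,q}$, $\vt_0,\vu_0\in W^{2,2}$, $\vr_0>0$, $\vt_0>0$. Let $\vg$ and $Q\ge0$ be bounded Lipschitz functions. Then there is a unique solution on a maximal interval $[0,\Tr)$ such that $\vr,\vt>0$ and
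\begin{equation}\label{regclass}
\vr\in C([0,T];W^{1,q}),\qquad \vt,\vu\in C([0,T];W^{2,2})\cap L^2(0,T;W^{2,q})\cap W^{1,2}(0,T;W^{1,2})
\end{equation}
for all $T<\Tr$. It is smooth if the data are smooth. The norms in \eqref{regclass} are bounded in terms of $T$, the parameters, the norms of the data, $\|1/\vr_0\|_\infty$, and $\sup_{(0,T)\times\Td}(\vr+\vt)$. If $\Tr<\infty$, then $\vr+\vt$ is unbounded on $[0,\Tr)\times\Td$.
\end{Theorem}

\subsection{Solutions with discontinuous density}

Well--posedness in scaling critical Besov spaces, see Chikami and Danchin \cite{CD}, concerns continuous densities. Hoff \cite{H97} constructed solutions with discontinuous density for data of small energy, leaving uniqueness open. For barotropic fluids, uniqueness was proved under additional hypotheses, such as a linear pressure law or striated regularity of the density, by Hoff \cite{H06}, Danchin, Fanelli and Paicu \cite{DFP}, and Danchin and Mucha \cite{DM}. For bounded densities in two dimensions, see Pescatore and Violini \cite{PV}. In one dimension, dependence on the data in weak norms and homogenization are studied by Zlotnik \cite{Z}.

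The closest result for the full system is due to Fanelli and Mart\'inez-Martini \cite{FM}. They prove local existence and uniqueness in $\mathbb{R}^d$ if $\vr_0$ is close to a constant in $L^\infty$ and has striated regularity, while the velocity and the temperature have positive Besov regularity. They allow more general pressure laws and obtain a Lipschitz velocity field. For the perfect gas on $\Td$, we need none of these three hypotheses on the initial data.

\subsection{Data dependence and statistical solutions}

The main results are stated in Section \ref{S2}. They assert well--posedness for
\[
\vr_0,\ 1/\vr_0\in L^\infty,\qquad \vu_0\in L^{3,1},\qquad 0\le\vt_0\in L^{3/2,1},
\]
stability under weak convergence of $(\vr_0,\vm_0,\En_0)$, and optimality of both Lorentz spaces. In one respect we assume more than \cite{FL}: the forcing terms are Lipschitz. We use a derivative of the forcing because it multiplies a difference of densities that is controlled only in $W^{-1,2}$.

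The {\it a priori} bounds of Section \ref{S3} combine Hoff's estimates of material derivatives \cite{H97} with uniformly local energy estimates in the spirit of Lemari\'e-Rieusset \cite{LR}. Uniqueness is proved in Section \ref{S4}. As in \cite{H06,DM}, we measure the difference of densities in $W^{-1,2}$, and we use the argument of Yudovich \cite{Y} in the absence of a Lipschitz bound. The total energy replaces the temperature as an unknown, as in \cite{CD}. The main additional device is a time dependent frequency splitting, which combines the conservative form of the equations at low frequencies with the non--conservative form at high frequencies. Sections \ref{S5} and \ref{S6} complete the proofs. Statistical solutions and the Monte Carlo method are discussed in Sections \ref{S7} and \ref{S8}.

\section{Stability}\label{S2}

\subsection{Data space}

We say that the data $D=(\vr_0,\vm_0,\En_0;\vg,Q;c_v,\mu,\eta,\kappa)$ are \emph{$K$--bounded} if
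\begin{gather*}
K^{-1}\le\vr_0\le K,\qquad 2\vr_0\En_0\ge|\vm_0|^2,\qquad Q\ge0,\qquad \|(\vg,Q)\|_{W^{1,\infty}((0,\infty)\times\Td)}\le K,\\
1<c_v\le K,\qquad K^{-1}\le\mu,\kappa\le K,\qquad 0\le\eta\le K .
\end{gather*}
The second condition means $\vt_0\ge0$. Concentration of the data at the scale $r\le1$ is measured by
\[
\omega[D](r)=\sup_{x}\ r^{-1/2}\Big(\|\vm_0\|_{L^2(B_r(x))}+\|\En_0\|_{L^{6/5}(B_r(x))}\Big),\qquad I[D](R)=\int_0^R\omega[D](r)\,\frac{\D r}{r}.
\]

\begin{Definition}
The data $D$ are \emph{admissible} if they are $K$--bounded for some $K$ and $I[D](1)<\infty$. For admissible data we write $D_n\wto D$ if
\begin{itemize}
\item all $D_n$ are $K$--bounded with the same $K$, and $\lim_{R\to0}\sup_nI[D_n](R)=0$;
\item $(\vr_{0,n},\vm_{0,n},\En_{0,n})\to(\vr_0,\vm_0,\En_0)$ in the sense of distributions;
\item $(\vg_n,Q_n)\to(\vg,Q)$ locally uniformly, and the four parameters converge.
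\end{itemize}
\end{Definition}

Let $f^*$ be the decreasing rearrangement of $|f|$. We have $\|f\|_{L^q(B_r)}\lesssim\int_0^{|B_r|}s^{1/q}f^*(s)\frac{\D s}{s}$, so Fubini's theorem gives
\begin{equation}\label{lorentz}
I[D](R)\lesssim\int_0^{|B_R|}\Big(s^{1/3}\vm_0^*(s)+s^{2/3}\En_0^*(s)\Big)\frac{\D s}{s}\lesssim\|\vm_0\|_{L^{3,1}}+\|\En_0\|_{L^{3/2,1}} .
\end{equation}
Hence $K$--bounded data with $\vu_0\in L^{3,1}$, $\vt_0\in L^{3/2,1}$ are admissible. The uniform condition on $I[D_n]$ holds if $(\vu_{0,n},\vt_{0,n})$, or $(\vm_{0,n},\En_{0,n})$, is precompact in $L^{3,1}\times L^{3/2,1}$. It also holds if this sequence is merely bounded in $L^r\times L^{r/2}$ for some $r>3$.

We shall use the notation
\[
\ep(t)=\ep[D](t)=\omega[D](\sqrt t)+\sqrt t,\qquad J[D](T)=\sup_{0<t\le T}\ep(t)+\int_0^T\ep(t)\,\frac{\D t}{t}.
\]
Since $\omega(r)\le\sqrt2\,\omega(r')$ for $r\le r'\le2r$, we have $J[D](T)\lesssim I[D](2\sqrt T)+\sqrt T$ for $T\le\frac14$. Thus $J[D](T)\to0$ as $T\to0$, uniformly along any sequence $D_n\wto D$.

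\subsection{Solutions}

\begin{Definition}\label{Dsol}
A \emph{solution} on $[0,T]$ is a triple $(\vr,\vt,\vu)$ with $\vr>0$, $\vt\ge0$ such that:
\begin{itemize}
\item[(S1)] $\vr,1/\vr\in L^\infty((0,T)\times\Td)$, $\vt\in L^2(0,T;L^2)$, and $\vu\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$;
\item[(S2)] $\int_0^T\big(\|\vu\|_\infty^2+t\|\Div\vu\|_\infty^2\big)\dt<\infty$;
\item[(S3)] $\sqrt t\,\|\vu\|_\infty+t\|\vt\|_\infty$ is essentially bounded and tends essentially to $0$ as $t\to0$;
\item[(S4)] \eqref{mass}--\eqref{ener} hold in the sense of distributions, and $(\vr,\vr\vu,\vr E)$, which is continuous in time with values in $\cD'(\Td)$, attains the initial data.
\end{itemize}
\end{Definition}

Regular solutions belong to this class.

\begin{mdframed}
\begin{Theorem}[{\bf Well--posedness}]\label{Twp}
For any admissible data $D$ there is $\Tm[D]\in(0,\infty]$ such that a solution on $[0,T]$ exists if and only if $T<\Tm[D]$. This solution is unique, and $\vt,\vu$ are continuous for $t>0$. Moreover:
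\begin{itemize}
\item[(i)] There is $\delta_1(K)>0$ such that $\Tm[D]>T$ whenever $D$ is $K$--bounded, $T\le1$, and $J[D](T)\le\delta_1(K)$.
\item[(ii)] If $\Tm<\infty$, then $\|(\vr,1/\vr,\vt,\vu)(t)\|_\infty\to\infty$ as $t\to\Tm$.
\item[(iii)] For data as in Theorem \ref{Treg}, the solution is the regular one and $\Tm=\Tr$.
\end{itemize}
\end{Theorem}
\end{mdframed}

\subsection{Stability in the weak topology}

\begin{mdframed}
\begin{Theorem}[{\bf Stability}]\label{Tst}
If $D_n\wto D$, then
\[
\liminf_{n\to\infty}\Tm[D_n]\ge\Tm[D].
\]
For any $0<\tau<T<\Tm[D]$, the corresponding solutions satisfy:
\begin{itemize}
\item[(i)] $(\vt_n,\vu_n)\to(\vt,\vu)$ uniformly on $[\tau,T]\times\Td$.
\item[(ii)] $\limsup_n\|(\vr_n,1/\vr_n)\|_{L^\infty((0,T)\times\Td)}<\infty$, and $\vr_n(t)\to\vr(t)$ weakly-$(*)$ in $L^\infty$ for each $t\in[0,T]$.
\item[(iii)] If $\vr_{0,n}\to\vr_0$ in $L^1$, then $\vr_n(t)\to\vr(t)$ in $L^q$ for all $q<\infty$ and $t\in[0,T]$.
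\end{itemize}
\end{Theorem}
\end{mdframed}

\begin{Remark}
For regular $D_n$, Theorem \ref{Tst} concerns the life span $\Tr$ studied in \cite{FL}. Suppose, in addition, that the initial data are bounded in $W^{1,q}\times W^{2,2}\times W^{2,2}$. By Theorem \ref{Treg}, the functions $\vr_n+\vt_n$ are equicontinuous as long as they stay below a fixed level. Hence they are uniformly bounded near $t=0$, and by (i), (ii) on all of $[0,T]$. Consequently the solutions are bounded in the class \eqref{regclass} and converge weakly-$(*)$ there, as in \cite{FL}.
\end{Remark}

\begin{Remark}
The choice of conservative variables matters. Take $\vr_{0,n}=\vt_{0,n}=1$, $\vu_{0,n}=(0,\sin\pi nx_1,0)$ and no forcing. The solutions converge to the state at rest with temperature $1+1/(4c_v)$: the kinetic energy of the oscillations turns into heat instantly.
\end{Remark}

\subsection{Optimality of the data space}

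\begin{mdframed}
\begin{Theorem}[{\bf Optimality}]\label{Topt}
Let $s>1$, $\vg=0$, $Q=0$, and fix the parameters. There are two sequences of smooth data with $\vr_{0,n}=1$, one satisfying
\[
\vt_{0,n}=1,\quad\vu_{0,n}\to0\ \text{ in }L^{3,s},
\]
and the other
\[
\vu_{0,n}=0,\quad 1\le\vt_{0,n}\to1\ \text{ in }L^{3/2,s},
\]
such that in either case, for some $T_n\to0$,
\[
\sup_{t<\min\{T_n,\Tm[D_n]\}}\|(\vr_n,1/\vr_n)(t)\|_\infty\to\infty .
\]
\end{Theorem}
\end{mdframed}

The limit data generate a constant solution, so Theorem \ref{Tst} fails in these topologies. For norm inflation in critical Besov spaces, see Chen, Miao and Zhang \cite{CMZ}. We do not decide whether lower semi--continuity of $\Tm$ alone survives in these larger spaces.

\section{A priori bounds}\label{S3}

In this section the solution is smooth, the data are $K$--bounded, and $M^{-1}\le\vr\le M$. All constants depend only on $K$ and $M$. The system is invariant under the scaling
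\begin{equation}\label{scal}
(\vr,\vt,\vu,\vg,Q)\mapsto(\vr,R^2\vt,R\vu,R^3\vg,R^4Q)(R^2t,Rx).
\end{equation}
Lemmas \ref{L1} and \ref{L2} will be applied after rescaling. They concern periodic functions on $\mathbb{R}^3$, and their constants do not depend on the period.

Fix $x_0$ and let $\varphi(x)=\exp(-\sqrt{1+|x-x_0|^2})$, so that $|\nabla\varphi|+|\nabla^2\varphi|\lesssim\varphi$. Set
\[
[f]_q^2=\sum_{k\in\mathbb{Z}^3}\varphi(k)^2\|f\|^2_{L^q(k+[0,1]^3)},\qquad [f]=[f]_2\approx\|\varphi f\|_{L^2(\mathbb{R}^3)} .
\]
These norms increase with $q$. The Sobolev and H\"older inequalities on unit cubes give
\begin{equation}\label{wh}
[f]_6\lesssim[f]+[\nabla f],\qquad [af]_q\lesssim\sup_x\|a\|_{L^6(B_1(x))}\,[f]_r\quad\text{if }\tfrac1q=\tfrac16+\tfrac1r .
\end{equation}
All estimates below are uniform in $x_0$.

\subsection{Local energy}

\begin{Lemma}\label{L1}
Suppose that $\int_0^1\|\vu\|_\infty^2\dt\le1$ and
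\[
\sup_x\big(\|\vm_0\|_{L^2(B_1(x))}+\|\En_0\|_{L^{6/5}(B_1(x))}\big)+\sup|(\vg,Q)|\le\alpha .
\]
Then $\sup_{[0,1]}[\vu]^2+\int_0^1\big([\nabla\vu]^2+[\vt]^2\big)\dt\lesssim\alpha^2$.
\end{Lemma}

\begin{proof}
Multiplying the first equation in \eqref{noncons} by $\varphi^2\vu$, we get
\begin{equation}\label{kin}
\ddt\int\varphi^2\vr|\vu|^2+c[\nabla\vu]^2\lesssim(1+\|\vu\|_\infty)[\vu]^2+[\vt]^2+\alpha^2 .
\end{equation}
Let $\psi=(1-\Delta)^{-1}(\varphi\vr E)$ and $A=\|\psi\|_{W^{1,2}(\mathbb{R}^3)}$. By the Sobolev inequality, $A(0)\lesssim\|\varphi\En_0\|_{L^{6/5}}\lesssim\alpha$. We test \eqref{ener} by $\varphi\psi$. Since $\Delta\psi=\psi-\varphi\vr E$ and $E\ge c_v\vt\ge0$,
\[
\kappa\int\vt\,\Delta(\varphi\psi)\le-c[\vt]^2+C[\vt]A .
\]
The remaining flux is bounded by $C|\vu|(|\vu|^2+\vt+|\nabla\vu|)$. Therefore
\[
\ddt A^2+c[\vt]^2\lesssim A^2+\|\vu\|_\infty\big(\|\vu\|_\infty[\vu]+[\vt]+[\nabla\vu]\big)A+([\vu]+\alpha)A .
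\]
Add a large multiple $\Lambda$ of this inequality to \eqref{kin}. By Young's inequality, the function $y=\int\varphi^2\vr|\vu|^2+\Lambda A^2$ satisfies
\[
y'+c\big([\nabla\vu]^2+[\vt]^2\big)\lesssim(1+\|\vu\|_\infty^2)\,y+\alpha^2 .
\]
Gronwall's lemma completes the proof.
\end{proof}

\subsection{Local smoothing}

\begin{Lemma}\label{L2}
Let $U=(\vu,\vt)$. There is $\delta>0$ with the following property. Suppose that, on the time interval $[\frac14,1]$,
\[
\sup_{t,x}\|U(t)\|_{W^{1,6}(B_1(x))}\le\delta,\qquad \|(\vg,Q)\|_{W^{1,\infty}}\le\alpha,\qquad \sup_{x_0}\int_{1/4}^1[U]^2\dt\le\alpha^2 .
\]
Then, at $t=1$ and on every unit ball $B_1$,
\[
\|(U,G,\Curl\vu)\|_{W^{1,6}(B_1)}+\|\dot U\|_{W^{1,2}(B_1)}\lesssim\alpha .
\]
\end{Lemma}

\begin{proof}
Note that $|U|\lesssim\delta\le1$. The constants in this proof do not depend on $\delta$.

{\bf Step 1: A linear system.} Define the constant, symmetric, positive definite operator
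\[
\bA\nabla U=\big(\mu\nabla\vu+(\mu+\lambda)\Div\vu\,\bI,\ \kappa c_v^{-1}\nabla\vt\big),
\]
where $(\nabla w)_{ij}=\partial_jw_i$. Suppose $w$ solves
\begin{equation}\label{lin}
\vr\dot w=\Div\Sigma+H,\qquad\Sigma=\bA\nabla w+B,
\end{equation}
and put $\mathcal B=|\dot B|+|\nabla\vu|(|\nabla w|+|B|)$. Then
\begin{align}
\ddt\int\varphi^2\vr|w|^2+c[\nabla w]^2&\lesssim[w]^2+[B]^2+\int\varphi^2|H||w|,\label{la}\\
\ddt\int\varphi^2\big(\tfrac12\bA\nabla w+B\big):\nabla w+c[\dot w]^2&\lesssim[\nabla w]^2+[B]^2+[H]^2+[\nabla w][\mathcal B],\label{lb}\\
[\nabla w]_q&\lesssim[B]_q+[\dot w]+[H]+[w],\qquad 2\le q\le6.\label{lc}
\end{align}
Indeed, \eqref{la} follows by testing with $\varphi^2w$. For \eqref{lb}, we test with $\varphi^2\dot w$ and use the identities
\begin{gather*}
\Sigma:\nabla\dot w=\dot f-\dot B:\nabla w+\Sigma:(\nabla w\nabla\vu),\qquad f=\big(\tfrac12\bA\nabla w+B\big):\nabla w,\\
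\int\varphi^2\dot f=\ddt\int\varphi^2f-\int f\Div(\varphi^2\vu).
\end{gather*}
Inequality \eqref{lc} is the interior $L^q$ estimate for the elliptic operator $\Div\bA\nabla$, summed over unit cubes.

Next, apply $f\mapsto\partial_tf+\Div(f\vu)$ to each component of \eqref{lin}. We find that $\dot w$ solves \eqref{lin} with $B,H$ replaced by
\begin{equation}\label{ld}
B_1=\dot B+\Sigma\Div\vu-\Sigma\nabla\vu^t-\bA(\nabla w\nabla\vu),\qquad H_1=\dot H+H\Div\vu .
\end{equation}
We denote by $\mathcal B_1$ the analogue of $\mathcal B$ for this equation.

{\bf Step 2: The source terms.} By \eqref{noncons}, $w=U$ solves \eqref{lin} with
\[
B=(-p\bI,0),\qquad H=\big(\vr\vg,\ c_v^{-1}(\bS:\nabla\vu-p\Div\vu+\vr Q)\big).
\]
We have $\dot p+p\Div\vu=\vr\dot\vt$. Thus $B_1$ is a linear combination, with constant coefficients, of the components of $\vr\dot\vt$, $p\nabla\vu$ and $\nabla\vu\otimes\nabla U$. Consequently,
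\begin{align*}
|H|&\lesssim(|\nabla\vu|+\vt)|\nabla\vu|+\alpha,\\
|H_1|&\lesssim(|\nabla\vu|+\vt)\big(|\nabla\dot\vu|+|\nabla\vu|^2\big)+|\nabla\vu||\dot\vt|+\alpha,\\
|\dot B_1|&\lesssim|\ddot U|+(|\nabla U|+\vt)\big(|\nabla\dot U|+|\nabla U|^2\big)+|\nabla\vu||\dot\vt| .
\end{align*}
Let $z_0,\dots,z_4$ stand for $[U]$, $[\nabla U]$, $[\dot U]$, $[\nabla\dot U]$, $[\ddot U]$, and let $Z_k=\alpha+z_0+\dots+z_k$.

By \eqref{wh}, $[B]_6\lesssim Z_1$ and $[H]\lesssim\delta[\nabla U]_6+\alpha$. For small $\delta$, \eqref{lc} therefore gives $[\nabla U]_6\lesssim Z_2$. Using \eqref{wh} again, we obtain
\begin{gather*}
\int\varphi^2|H||U|\lesssim\delta z_1^2+\alpha z_0,\qquad [H]\lesssim\delta Z_2+\alpha,\qquad[\mathcal B]+[B_1]\lesssim Z_2,\qquad[B_1]_3\lesssim Z_3,\\
\int\varphi^2|H_1||\dot U|\lesssim[H_1]_{3/2}[\dot U]_3\lesssim(\delta Z_3+\alpha)Z_3,\qquad[H_1]\lesssim\delta[\nabla\dot U]_3+Z_3 .
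\end{gather*}
Now \eqref{lc} with $w=\dot U$ and $q=3$ yields $[\nabla\dot U]_3\lesssim Z_4$. Hence
\[
[H_1]\lesssim\delta Z_4+Z_3,\qquad[\mathcal B_1]\lesssim Z_4 .
\]

{\bf Step 3: Iteration.} Let $\mathcal Z_0,\mathcal Z_1$ be the integrals differentiated in \eqref{la}, \eqref{lb} for $w=U$, and let $\mathcal Z_2,\mathcal Z_3$ be those for $w=\dot U$. For small $\delta$, Step 2 and Young's inequality give
\[
\mathcal Z_k'+cz_{k+1}^2\lesssim Z_k^2,\qquad cz_k^2-CZ_{k-1}^2\le\mathcal Z_k\le CZ_k^2,\qquad k=0,1,2,3,
\]
where $Z_{-1}=0$. Put $t_k=\frac14+\frac k8$. Assume that $\int_{t_k}^1Z_k^2\dt+\sup_{[t_k,1]}Z_{k-1}^2\lesssim\alpha^2$, which is true for $k=0$. Choose a time in $(t_k,t_{k+1})$ at which $Z_k\lesssim\alpha$, and integrate the $k$-th inequality from that time. We get the same assertion for $k+1$.

Hence $Z_3(1)\lesssim\alpha$, and so $[\nabla U]_6+[\dot\vu]_6\lesssim\alpha$ at $t=1$. The bounds for $G$ and $\Curl\vu$ follow from interior estimates for
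\[
\Delta G=\Div\big(\vr(\dot\vu-\vg)\big),\qquad\mu\Delta\Curl\vu=\Curl\big(\vr(\dot\vu-\vg)\big).\qedhere
\]
\end{proof}

\subsection{Scale invariant bounds}

We introduce the norms
\[
\|f\|_{1,q,t}=\sup_x\big\|f(x+\sqrt t\,\cdot)\big\|_{W^{1,q}(B_1(0))}.
\]
The norm $\|\cdot\|_{1,6,t}$ controls $\|\cdot\|_\infty$ and is submultiplicative up to a constant, uniformly in $t$.

\begin{Proposition}[{\bf A priori bounds}]\label{Pap}
There is $\delta_0=\delta_0(K,M)>0$ with the following property. Let a smooth solution satisfy $M^{-1}\le\vr\le M$ on $[0,T]$, $T\le1$, and let
\[
\sup_{0<t\le T}\ep(t)^2+\int_0^T\ep(t)^2\,\frac{\D t}{t}\le\delta_0^2 .
\]
Then $\int_0^T\|\vu\|^2_\infty\dt\le1$, and for $0<t\le T$ and $0<r\le\sqrt T$,
\begin{gather}
t^{1/2}\|\vu\|_{1,6,t}+t\|(\vt,G,\Curl\vu)\|_{1,6,t}+t^{3/2}\|\dot\vu\|_{1,2,t}+t^2\|\dot\vt\|_{1,2,t}\lesssim\ep(t),\label{B1}\\
\sup_x\Big(\sup_{t\le r^2}\|\vu(t)\|_{L^2(B_r(x))}+\|(\nabla\vu,\vt)\|_{L^2((0,r^2)\times B_r(x))}\Big)\lesssim r^{1/2}\ep(r^2).\label{B2}
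\end{gather}
In particular, $\|\Div\vu\|_\infty+\|\Curl\vu\|_\infty\lesssim\ep(t)/t$.
\end{Proposition}

\begin{proof}
The function $\mathcal N(t)=t^{1/2}\|\vu\|_{1,6,t}+t\|\vt\|_{1,6,t}$ is continuous and tends to $0$ as $t\to0$. Let $T^*\le T$ be maximal such that $\mathcal N\le c\delta$ on $(0,T^*]$ and $\int_0^{T^*}\|\vu\|_\infty^2\dt\le1$. Here $c$ is a small absolute constant.

For $t\le T^*$, apply \eqref{scal} with $R=\sqrt t$. The integral $\int\|\vu\|_\infty^2\dt$ is scale invariant, and the Lipschitz norm of the rescaled forcing is at most $KR^3$. Thus Lemma \ref{L1}, and then Lemma \ref{L2}, apply with $\alpha=C\ep(t)$. This gives \eqref{B1} and \eqref{B2} up to the time $T^*$. In particular, $\mathcal N\le C\delta_0$ and $\int_0^{T^*}\|\vu\|_\infty^2\dt\le C\delta_0^2$. If $\delta_0$ is small, maximality forces $T^*=T$.
\end{proof}

\section{Uniqueness}\label{S4}

\begin{Proposition}[{\bf Local uniqueness}]\label{Pun}
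Let $(\vr,\vt,\vu)$ and $(\tvr,\tvt,\tvu)$ be solutions with the same admissible data. Suppose that the second one satisfies \eqref{B1} for a.a.\ small $t$. Then they coincide on some interval $[0,T']$, $T'>0$.
\end{Proposition}

\begin{proof}
Constants may depend on both solutions, and $t\le1$. A dot over a quantity with a tilde is the material derivative along $\tvu$. We set
\begin{gather*}
\sigma=\vr-\tvr,\qquad\vv=\vu-\tvu,\qquad\zeta=\vt-\tvt,\qquad\vj=\vr\vu-\tvr\tvu=\sigma\tvu+\vr\vv,\qquad\Phi=\Delta^{-1}\sigma,\\
Y=t^{-1}\|\nabla\Phi\|_2,\qquad\cD=Y+\|\vv\|_2+\sqrt t\,\|\zeta\|_2,\\
\beta=\ep+\sqrt t\,\|\vu\|_\infty,\qquad b=\beta+t\|\Div\vu\|_\infty,\qquad\Gamma=\ep+t\|\nabla\tvu\|_2^2 .
\end{gather*}
Note that $\sigma$ has zero mean. By (S1)--(S3) and admissibility,
\begin{equation}\label{coef}
\beta(t)\to0\ \text{ as }t\to0,\qquad\int_0^{T'}(b^2+\Gamma)\,\frac{\D t}{t}<\infty .
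\end{equation}

Write $|f|_k=\sum_{l\le k}t^{l/2}\|\nabla^lf\|_2$. Cover $\Td$ by balls of radius $\sqrt t$ with bounded overlap and use the embeddings $W^{1,2}\subset L^6$ and $W^{1,6},W^{2,2}\subset L^\infty$ on each ball. This gives the first two of the inequalities
\begin{equation}\label{mult}
|af|_1+\sqrt t\,\|f\nabla a\|_2\lesssim\|a\|_{1,6,t}|f|_1,\qquad|af|_1\lesssim\|a\|_{1,2,t}|f|_2,\qquad\Big|\int\sigma f\Big|\le\sqrt t\,Y|f|_1 .
\end{equation}
The third follows by integration by parts.

{\bf Step 1: The density.} We have $\nabla\Phi=-\int_0^t\nabla\Delta^{-1}\Div\vj\,\D s$. Moreover, $\|\vj\|_2\lesssim1$ and $\|\vj(s)\|_4\lesssim s^{-1/4}$ by (S1), (S3). Hence
\begin{equation}\label{Yb}
Y\lesssim1,\qquad\|\nabla\Phi\|_4^4\lesssim t^3 .
\end{equation}
Testing $\partial_t\sigma+\Div\vj=0$ by $\Phi$ and using $\sigma=\Delta\Phi$, we obtain
\[
\frac12\ddt\|\nabla\Phi\|_2^2=-\int(\sigma\tvu+\vr\vv)\cdot\nabla\Phi\lesssim\int|\nabla\tvu||\nabla\Phi|^2+\|\vv\|_2\|\nabla\Phi\|_2 .
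\]
For $2\le q<\infty$, the Calder\'on--Zygmund inequality and interpolation between $L^2$ and $L^\infty$ give
\[
\|\nabla\tvu\|_q\lesssim q\,\|(\Div\tvu,\Curl\tvu)\|_q\lesssim q\,(\Gamma/t)^{1-1/q}.
\]
Together with \eqref{Yb}, this implies
\[
\int|\nabla\tvu||\nabla\Phi|^2\le\|\nabla\tvu\|_q\|\nabla\Phi\|_2^{2-4/q}\|\nabla\Phi\|_4^{4/q}\lesssim q\,t\,\Gamma Y^2(\Gamma Y^4)^{-1/q}.
\]
If $Y>0$, choose $q=2+\log^+\frac1{\Gamma Y^4}$. For any $0<\xi<1$ we have $\Gamma\log^+\frac1\Gamma\le\xi+\Gamma\log\frac1\xi$. Taking $\xi$ small and recalling that $\|\nabla\Phi\|_2=tY$, we conclude
\begin{equation}\label{U0}
t(Y^2)'+Y^2\le C\|\vv\|_2^2+C\,\Gamma Y^2\big(1+\log^+\tfrac1Y\big).
\end{equation}

{\bf Step 2: The modified differences.} Equations \eqref{mom} and \eqref{ener} have the form
\[
\partial_t(\vr V_i)+\Div(\vr V_i\otimes\vu)=\Div\cF_i+\vr f_i,\qquad i=1,2,
\]
where
\[
V_1=\vu,\quad\cF_1=\bS-p\bI,\quad f_1=\vg;\qquad V_2=E,\quad\cF_2=\kappa\nabla\vt+\bS\vu-p\vu,\quad f_2=\vg\cdot\vu+Q .
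\]
By \eqref{B1},
\begin{equation}\label{Vb}
\|\tV_i\|_{1,6,t}+t\|\dot{\tV}_i\|_{1,2,t}\lesssim\ep\,t^{-i/2},\qquad\|\tilde f_i\|_{1,6,t}\lesssim t^{(1-i)/2}.
\end{equation}
Let $P=e^{t\Delta}$, $L_1=L$, $L_2=\Delta$, and define
\begin{gather*}
n_i=\vr(V_i-\tV_i)+P(\sigma\tV_i)=\vr V_i-\tvr\tV_i-(1-P)(\sigma\tV_i),\\
\psi_i=(1-L_i)^{-1}n_i,\qquad W_i^2=t^{i-2}\int n_i\cdot\psi_i\approx t^{i-2}\|\psi_i\|^2_{W^{1,2}},\qquad W=W_1+W_2 .
\end{gather*}
We have $E-\tilde E=c_v\zeta+\frac12(\vu+\tvu)\cdot\vv$. Using this identity, and \eqref{mult}, \eqref{Vb} with duality, we get
\begin{equation}\label{nb}
\|V_i-\tV_i\|_2\lesssim t^{(1-i)/2}\cD,\qquad\|P(\sigma\tV_i)\|_2\lesssim\ep\,t^{(1-i)/2}Y .
\end{equation}
Thus $\|\nabla^2\psi_i\|_2\lesssim t^{(1-i)/2}\cD$. By Plancherel's theorem,
\begin{equation}\label{psib}
t^{-1/2}\big(|\psi_i|_1+|\nabla\psi_i|_1\big)+t^{-1}|(1-P)\psi_i|_2+|\Delta P\psi_i|_1\lesssim\Psi_i:=t^{(1-i)/2}(\cD+W).
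\end{equation}

Locally in $t>0$, the function $\tV_i$ is bounded and has first derivatives in $L^\infty_tL^6_x$. We may therefore multiply $\partial_t\sigma+\Div\vj=0$ by $\tV_i$:
\[
\partial_t(\sigma\tV_i)+\Div(\tV_i\otimes\vj)=\sigma\dot{\tV}_i+\vr\vv\cdot\nabla\tV_i .
\]
It follows that $\partial_tn_i=\Div(\cF_i-\tilde\cF_i)+r_i$, where
\begin{align*}
r_i={}&-\Div\big(\vr(V_i-\tV_i)\otimes\vu\big)-P\Div(\tV_i\otimes\vj)-(1-P)\big(\sigma\dot{\tV}_i+\vr\vv\cdot\nabla\tV_i\big)\\
&+\Delta P(\sigma\tV_i)+\big(\sigma\tilde f_i+\vr(f_i-\tilde f_i)\big).
\end{align*}
Locally in $t>0$, we have $n_i\in L^2_tL^2_x$ and $\partial_tn_i\in L^2_tW^{-2,2}_x$. Hence $\int n_i\cdot\psi_i$ is locally absolutely continuous, with derivative $2\langle\partial_tn_i,\psi_i\rangle$.

By \eqref{mult} and \eqref{Vb}--\eqref{psib}, the five terms of $\langle r_i,\psi_i\rangle$ are bounded by $C\Psi_i$ times, respectively,
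\begin{gather*}
\|\vu\|_\infty\,t^{(1-i)/2}\cD\sqrt t,\qquad
\big(\sqrt t\,Y\ep^2t^{-(i+1)/2}+\ep t^{-i/2}\|\vv\|_2\big)\sqrt t,\\
\big(\sqrt t\,Y\ep t^{-1-i/2}+\ep t^{-(i+1)/2}\|\vv\|_2\big)t,\qquad
\sqrt t\,Y\ep t^{-i/2},\qquad
\big(\sqrt t\,Yt^{(1-i)/2}+\|\vv\|_2\big)\sqrt t .
\end{gather*}
Since $\sqrt t\le\ep\le\beta\lesssim1$, each of these quantities is at most $C\beta t^{(1-i)/2}\cD$. Therefore
\begin{equation}\label{rb}
t^{i-1}|\langle r_i,\psi_i\rangle|\lesssim\beta\cD(\cD+W).
\end{equation}

{\bf Step 3: The momentum.} As $p-\tilde p=\vr\zeta+\sigma\tvt$ and $L\psi_1=\psi_1-n_1$,
\[
\langle\Div(\cF_1-\tilde\cF_1),\psi_1\rangle=-\int\vr|\vv|^2+\int\vv\cdot\big(\psi_1-P(\sigma\tvu)\big)+\int\sigma\tvt\Div\psi_1+\int\vr\zeta\Div\psi_1 .
\]
By \eqref{mult}, \eqref{nb} and \eqref{psib}, the second and third integrals are bounded by $C\beta\cD(\cD+W)$. The last is bounded by $C\sqrt t\,\|\zeta\|_2W_1$. Since $\int n_1\cdot\psi_1=tW_1^2$, we obtain
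\begin{equation}\label{U1}
t(W_1^2)'+\tfrac12W_1^2+c\|\vv\|_2^2\le Ct\|\zeta\|_2^2+C\beta\cD(\cD+W).
\end{equation}

{\bf Step 4: The total energy.} By \eqref{nb}, the heat flux contributes
\[
t\kappa\int\zeta\Delta\psi_2=t\kappa\int\zeta\Big(\psi_2-c_v\vr\zeta-\tfrac12\vr(\vu+\tvu)\cdot\vv-P(\sigma\tilde E)\Big)\le-ct\|\zeta\|_2^2+C\beta\cD(\cD+W).
\]
For the pressure, we write $p\vu-\tilde p\tvu=\vr\zeta\vu+\vr\tvt\vv+\sigma\tvt\tvu$ and get
\[
t\Big|\int(p\vu-\tilde p\tvu)\cdot\nabla\psi_2\Big|\lesssim\big(\beta\sqrt t\,\|\zeta\|_2+\ep\|\vv\|_2\big)W+\ep^2Y\sqrt t\,\Psi_2\lesssim\beta\cD(\cD+W).
\]
For the viscous stress, we use the identities
\begin{gather*}
\bS\vu=\tfrac\mu2\nabla|\vu|^2+\mu\Div(\vu\otimes\vu)+(\lambda-\mu)\,\vu\Div\vu,\\
\vu\Div\vu-\tvu\Div\tvu=\vv\Div\vu+\tvu\Div\vv .
\end{gather*}
Integrating by parts in all terms except $\vv\Div\vu$, we find
\begin{align*}
t\Big|\int(\bS\vu-\tilde\bS\tvu)\cdot\nabla\psi_2\Big|&\lesssim t\|\vv\|_2\Big(\beta t^{-1/2}\|\nabla^2\psi_2\|_2+\|\nabla(\tvu\cdot\nabla\psi_2)\|_2+\|\Div\vu\|_\infty W\Big)\\
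&\lesssim\beta\cD(\cD+W)+b\cD W .
\end{align*}
Together with \eqref{rb}, these estimates give
\begin{equation}\label{U2}
t(W_2^2)'+ct\|\zeta\|_2^2\le C\beta\cD^2+Cb\cD W .
\end{equation}

{\bf Step 5: The initial time.} We claim that $W_1\lesssim1$ and that $W_2\to0$ as $t\to0$.

By (S1) and (S2), $|\vu|^2\in L^2_tL^2_x$. Thus \eqref{mom} shows that $\partial_t(\vr\vu)\in L^2_tW^{-1,2}_x$ up to $t=0$, and the same holds for the second solution. Therefore $\|\vr\vu-\tvr\tvu\|_{W^{-1,2}}\lesssim\sqrt t$. Since
\begin{equation}\label{hp}
\|(1-P)f\|_{W^{-1,2}}\lesssim\sqrt t\,\|f\|_2,
\end{equation}
the bound on $W_1$ follows.

Similarly, $\vr E\in L^2_tL^2_x$, and \eqref{ener} gives $\partial_t(\vr E)\in L^2_tW^{-2,2}_x+L^1_tW^{-1,2}_x$. By the Lions--Magenes lemma, $\vr E$ is continuous in $W^{-1,2}$ up to $t=0$, and so is $\tvr\tilde E$. Their difference thus tends to $0$ in $W^{-1,2}$. Integration of \eqref{ener} over $\Td$ shows that $\|\tilde E\|_1\lesssim1$. Hence
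\[
t\|\sigma\tilde E\|_2^2\lesssim t\|\tilde E\|_\infty\|\tilde E\|_1\lesssim\ep(t)\to0 ,
\]
and \eqref{hp} yields $W_2\to0$.

{\bf Step 6: Conclusion.} Let $\cW=Y^2+\Lambda_1W_1^2+\Lambda_2W_2^2$, with $\Lambda_1$ large and $\Lambda_2$ much larger. We add \eqref{U0}, \eqref{U1} and \eqref{U2} with these weights. If $T'$ is small, the terms $\beta\cD^2$ can be absorbed. As $z(1+\log^+\frac1z)$ is increasing, Young's inequality gives
\begin{equation}\label{osg}
\cW'+\frac ct\big(\cD^2+W_1^2\big)\le C\,\frac{b^2+\Gamma}{t}\,\cW\big(1+\log^+\tfrac1{\cW}\big)\quad\text{on }(0,T').
\end{equation}
By \eqref{Yb} and Step 5, $\cW$ is bounded. Integrating \eqref{osg} and using \eqref{coef}, we see that
\[
\int_0^{T'}(Y^2+W_1^2)\,\frac{\D t}{t}<\infty .
\]
Since also $W_2\to0$, there are times $t_k\to0$ with $\cW(t_k)\to0$. Osgood's lemma on $[t_k,T']$ gives $\cW\equiv0$ in the limit $k\to\infty$. Then $\cD=0$ a.e.\ by \eqref{osg}.
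\end{proof}

\section{Existence and stability}\label{S5}

\subsection{Compactness and local existence}

\begin{Lemma}\label{Lcomp}
Let $D_n\wto D$ and $T\le1$. Let $(\vr_n,\vt_n,\vu_n)$ be solutions on $[0,T]$ with data $D_n$. Suppose that $M^{-1}\le\vr_n\le M$, and that \eqref{B1}, \eqref{B2} hold uniformly in $n$ with $\ep=\ep[D_n]$, where $\sup_nJ[D_n](T)<\infty$. Then a subsequence converges to a solution with data $D$, in the sense that
\begin{equation}\label{conv}
\begin{gathered}
\vr_n(t)\to\vr(t)\ \text{ weakly-}(*)\text{ for all }t,\qquad(\vt_n,\vu_n)\to(\vt,\vu)\ \text{ locally uniformly in }(0,T]\times\Td,\\
\int_0^T\big(\|G_n-G\|_\infty+\|\vt_n-\vt\|_\infty\big)\dt\to0 .
\end{gathered}
\end{equation}
If $\ep[D_n]\le2\ep[D]$, then the limit satisfies \eqref{B1}, \eqref{B2} with $\ep=\ep[D]$.
\end{Lemma}

\begin{proof}
By \eqref{B1}, for each $\tau>0$ the functions $U_n=(\vu_n,\vt_n)$ are bounded in $L^\infty(\tau,T;W^{1,6})$, and $\partial_tU_n$ are bounded in $L^\infty(\tau,T;L^6)$. So a subsequence converges locally uniformly. By \eqref{mass}, we may also assume that $\vr_n(t)$ converges weakly-$(*)$ for all $t$.

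It follows that $G_n(t)\to G(t)$ in the sense of distributions. For a.a.\ $t$ this sequence is bounded in $W^{1,6}$, so the convergence is uniform in $x$. The integral in \eqref{conv} tends to zero by dominated convergence on $(\tau,T)$, as the part over $(0,\tau)$ is at most $C\sup_nJ[D_n](\tau)$.

The limit satisfies (S1) by \eqref{B2} with $r=\sqrt T$. It satisfies (S2) by \eqref{B1} and Fatou's lemma, and (S3) because $\sup_nJ[D_n](t)\to0$.

Every term in \eqref{mass}--\eqref{ener} is the product of at most one weakly convergent factor, $\vr_n$ or $\nabla\vu_n$, and of factors that converge locally uniformly. Near $t=0$, the quantities $\vr_nE_n$, $\vt_n$, $\nabla\vu_n$ are bounded in $L^2_tL^2_x$, while
\[
\int_0^\tau\|\vu_n\|_\infty\big(\|E_n\|_2+\|\nabla\vu_n\|_2\big)\dt\lesssim\Big(\int_0^\tau\|\vu_n\|^2_\infty\dt\Big)^{1/2}\lesssim\sup_nJ[D_n](\tau).
\]
Thus the layer $0<t<\tau$ contributes uniformly little to the weak formulation. We may pass to the limit in it, initial data included, and obtain (S4).

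Finally, $\partial_tU_n+\vu_n\cdot\nabla U_n\to\dot U$ weakly for $t>0$. The last assertion follows by weak lower semi--continuity.
\end{proof}

\begin{Proposition}[{\bf Local existence}]\label{Pex}
There is $\delta_1(K)>0$ such that any admissible $K$--bounded data with $J[D](T)\le\delta_1$, $T\le1$, generate a solution on $[0,T]$. This solution satisfies $(2K)^{-1}\le\vr\le2K$ and \eqref{B1}, \eqref{B2}, with constants depending only on $K$.
\end{Proposition}

\begin{proof}
First let $D$ be smooth, with $\vt_0>0$ and $J[D](T)\le2\delta_1$. Consider the regular solution and take $M=2K$. If $\delta_1$ is small, Proposition \ref{Pap} applies as long as $M^{-1}\le\vr\le M$, and it gives
\[
\int_0^t\|\Div\vu\|_\infty\,\D s\le C\delta_1<\log2 .
\]
By \eqref{mass}, the density never reaches the values $M^{\pm1}$ for $t\le T$, $t<\Tr$. By \eqref{B1}, the temperature stays bounded as well. Theorem \ref{Treg} now yields $\Tr>T$.

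For general $D$, we mollify $(\vr_0,\vm_0,\En_0)$ and add $1/n$ to the energy. We also mollify the forcing, after even extension in time. The resulting smooth data $D_n$ are $K$--bounded. They have positive temperature by Jensen's inequality, as $|\vm|^2/\vr$ is convex. Minkowski's inequality gives $\omega[D_n](r)\le\omega[D](r)+Cr^2/n$, so $\ep[D_n]\le2\ep[D]$ for large $n$. Hence $D_n\wto D$, and Lemma \ref{Lcomp} applies.
\end{proof}

\subsection{Proof of Theorem \ref{Twp}}

Given a solution and a time $s>0$, let $D(s)$ consist of $(\vr,\vr\vu,\vr E)(s)$, the forcing shifted in time, and the same parameters. By (S1), (S3) and weak continuity, this state is bounded and satisfies the convex constraints imposed on the data. So $D(s)$ is admissible, with $\omega(r)\lesssim r$, and the shifted solution is a solution with data $D(s)$. The existence time provided by Proposition \ref{Pex} for $D(s)$ depends only on $K$ and $\|(\vr,1/\vr,\vt,\vu)(s)\|_\infty$.

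By Propositions \ref{Pun} and \ref{Pex}, any two solutions with the same data agree near $t=0$. The same argument, applied to $D(s)$ at the last time $s$ up to which they agree, shows that they agree on their whole common interval.

A solution on $[0,T]$ extends beyond $T$. Indeed, we restart at a time $s<T$ close to $T$; the two solutions coincide on $[s,T]$ and can be glued. This defines $\Tm[D]$ and proves (i), (ii), the continuity of $\vt,\vu$ for $t>0$, and the relation
\begin{equation}\label{flow}
\Tm[D]=s+\Tm[D(s)],\qquad0<s<\Tm[D].
\end{equation}

For regular data, uniqueness gives $\Tm\ge\Tr$. If $\Tr<\Tm$, then (S1) and (S3) show that $\vr+\vt$ remains bounded as $t\to\Tr$. This contradicts Theorem \ref{Treg}, and (iii) follows. \qed

\subsection{Proof of Theorem \ref{Tst}}

{\bf Step 1: Short times.} Let $D_n\wto D$. By Proposition \ref{Pex}, the solutions exist on a common interval. By Lemma \ref{Lcomp} and uniqueness, the whole sequence satisfies \eqref{conv} there.

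{\bf Step 2: Bounds on the density.} In view of (S1), equation \eqref{mass} can be renormalized, see DiPerna and Lions \cite{DL}. This gives
\[
\ddt\int\vr^k=\frac{1-k}{\nu}\int\vr^k(G+\vr\vt),\qquad k\in\mathbb{R}.
\]
We use $\vt\ge0$ and let $k\to\pm\infty$. For any solution with $K$--bounded data, we obtain
\begin{equation}\label{dens}
\begin{split}
\|\vr(t)\|_\infty&\le K\exp\Big(\frac1\nu\int_0^t\|G\|_\infty\,\D s\Big),\\
\|1/\vr(t)\|_\infty&\le K\exp\Big(\frac1\nu\int_0^t\big(\|G\|_\infty+\|\vr\|_\infty\|\vt\|_\infty\big)\D s\Big).
\end{split}
\end{equation}

{\bf Step 3: Continuation.} Fix $T<\Tm[D]$. The limit solution satisfies
\[
\int_0^T(\|G\|_\infty+\|\vt\|_\infty)\dt<\infty ,
\]
by \eqref{B1} near $t=0$ and by (S1)--(S3) for later times. Let $\mathrm P(s)$ be the following assertion: $\Tm[D_n]>s$ for large $n$; for each $t\in(0,s]$, $\vr_n(t)\to\vr(t)$ weakly-$(*)$ and $(\vt_n,\vu_n)(t)\to(\vt,\vu)(t)$ uniformly in $x$; and
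\[
\int_0^s(\|G_n-G\|_\infty+\|\vt_n-\vt\|_\infty)\dt\to0 .
\]
By Step 1, there is $0<s_0<T$ such that \eqref{conv} holds on $[0,2s_0]$. In particular, $\mathrm P(s_0)$ holds.

Suppose $\mathrm P(s)$ holds for some $s\in[s_0,T]$. By \eqref{dens}, for large $n$,
\[
\sup_{t\le s}\|(\vr_n,1/\vr_n)(t)\|_\infty+\|(\vt_n,\vu_n)(s)\|_\infty\le K_1 .
\]
The constant $K_1$ depends on $K$, $s_0$ and the limit solution on $[0,T]$, but \emph{not on $s$}. It follows that $D_n(s)\wto D(s)$. Step 1, applied to these data, gives $\tau_1>0$ independent of $s$ such that \eqref{conv} holds on $[s,s+\tau_1]$ with initial time $s$. By \eqref{flow}, $\mathrm P(s+\tau_1)$ holds.

Finitely many steps give $\mathrm P(T)$. This proves the lower semi--continuity of $\Tm$ and (ii). The intervals $(0,2s_0)$ and $(s,s+\tau_1)$, $s\in[s_0,T]$, form an open cover of $(0,T]$, which yields (i).

{\bf Step 4: Strong convergence of the density.} We use the convexity argument of Lions \cite{L}. Renormalization gives
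\[
\int\vr_n\log\vr_n(t)=\int\vr_{0,n}\log\vr_{0,n}-\frac1{\nu_n}\int_0^t\!\!\int\big(\vr_nG_n+\vr_n^2\vt_n\big),
\]
and the same identity for the limit. Let $\vr_{0,n}\to\vr_0$ in $L^1$. Then $\mathrm P(T)$ and weak lower semi--continuity of $\vr\mapsto\iint\vr^2\vt$ imply
\[
\limsup_{n\to\infty}\int\vr_n\log\vr_n(t)\le\int\vr\log\vr(t).
\]
The function $z\log z$ is uniformly convex on bounded intervals. Hence $\vr_n(t)\to\vr(t)$ in $L^2$, and (iii) follows. \qed

\section{Optimality}\label{S6}

We prove Theorem \ref{Topt}. The bounds of Proposition \ref{Pap} need only $\int\ep^2\,\D t/t$ to be small, whereas the change of the density is governed by $\int\ep\,\D t/t$. We construct data for which the first integral is small and the second is large.

{\bf Step 1: The data.} We may assume $s<\infty$. Let $\chi$ be a smooth radial function with $0\le\chi\le1$, supported in $B_1$ and equal to $1$ on $B_{1/2}$. Fix $\gamma$ with $\max\{\frac12,\frac1s\}<\gamma<1$. For a large integer $N$, put
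\[
a=N^{-\gamma},\qquad R=1/N,\qquad T=R^2,\qquad\chi_k(x)=\chi(2^kx/R).
\]
We take $\vr_0=1$ and either
\[
\text{(A)}\quad\vt_0=1,\quad\vu_0=-a\sum_{k=1}^N\nabla\chi_k,\qquad\text{or}\qquad\text{(B)}\quad\vu_0=0,\quad\vt_0=1+a\sum_{k=1}^N\frac{4^k}{R^2}\chi_k .
\]
With $h(x)=\min\{|x|^{-1},2^N/R\}\mathbf 1_{|x|<R}$, we have $|\vu_0|\lesssim ah$ and $0\le\vt_0-1\lesssim ah^2$. Hence
\[
\|\vu_0\|_{L^{3,s}}+\|\vt_0-1\|_{L^{3/2,s}}\lesssim aN^{1/s}\to0,\qquad\ep(r^2)\lesssim a\min\{1,2^Nr/R\}+r .
\]
Consequently, as $N\to\infty$,
\begin{equation}\label{small}
\sup_{t\le T}\ep(t)^2+\int_0^T\ep(t)^2\frac{\D t}{t}+\sum_{j\ge0}\ep(4^{-j}T)^2\lesssim a^2N+R^2\to0,\qquad\text{while}\quad aN\to\infty .
\end{equation}

Suppose the conclusion fails. Then there is $M$ such that, along a sequence $N\to\infty$, we have $M^{-1}\le\vr\le M$ for $t<\min\{T,\Tm\}$. Proposition \ref{Pap} and Theorem \ref{Treg} imply that $\Tm>T$ for large $N$, and that \eqref{B1}, \eqref{B2} hold on $[0,T]$ with constants independent of $N$. By uniqueness, $\vr,\vt$ are even in $x$ and $\vu$ is odd. Thus $\vu(t,0)=0$, and \eqref{mass} gives
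\begin{equation}\label{origin}
\nu\log\vr(T,0)=-\int_0^T\big(G+\vr\vt\big)(t,0)\dt .
\end{equation}

{\bf Step 2: Two identities.} Let $\cK(x)=-\chi(x/R)/(4\pi|x|)$. Then $\Delta\cK$ is the Dirac mass at the origin plus a function $\ell$, where $|\ell|\lesssim R^{-3}$ and $\ell$ is supported in $\{R/2\le|x|\le R\}$. Test the divergence of \eqref{mom}, and equation \eqref{ener}, by $\cK$. We get
\begin{align*}
G(t,0)&=-\ddt\int\nabla\cK\cdot\vr\vu+\int\nabla^2\cK:\vr\vu\otimes\vu-\int\ell G,\\
\kappa\vt(t,0)&=\ddt\int\cK\vr E-\int\nabla\cK\cdot(\vr E\vu+p\vu-\bS\vu)-\kappa\int\ell\vt .
\end{align*}
The integral containing $\nabla^2\cK$ converges absolutely, and has no singular part, because $\vu(t,0)=0$.

We integrate these identities over $(0,T)$. The terms containing $\ell$ are $O(\ep(T))$ by \eqref{B2}. The boundary terms at $t=T$ are $O(\ep(T))$ by \eqref{B1}. The flux terms are bounded by a constant times
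\[
\int_0^T\!\!\int_{B_R}\Big(|x|^{-3}|\vu|^2+|x|^{-2}|\vu|\big(|\vu|^2+\vt+|\nabla\vu|\big)\Big)\,\D x\dt .
\]

In the region $|x|<\sqrt t$, estimate \eqref{B1} and Morrey's inequality give $|\vu|\lesssim\ep(t)t^{-3/4}|x|^{1/2}$. As $|x|^{-2}\in L^{6/5}_{\rm loc}$, the spatial integral over this region is $O(\ep(t)^2/t)$.

The remaining region is covered by the sets $\{t\le r^2,\ r/2\le|x|\le r\}$ with $r=2^{-j}R$, $j\ge0$. By \eqref{B2} and $\int_0^T\|\vu\|_\infty^2\dt\le1$, each of them contributes $O(\ep(r^2)^2)$. In view of \eqref{small}, we conclude
\[
\int_0^TG(t,0)\dt=\int\nabla\cK\cdot\vu_0+o(1),\qquad\kappa\int_0^T\vt(t,0)\dt=\int|\cK|\En_0+o(1).
\]

{\bf Step 3: Conclusion.} In case (A), $\int\nabla\cK\cdot\vu_0=a\sum_k\chi_k(0)=aN$. In case (B), this integral vanishes and $\int|\cK|\En_0\ge caN$. Since $\vr\vt\ge\vt/M\ge0$, identity \eqref{origin} gives in both cases
\[
\nu\log\vr(T,0)\le-c(M)\,aN+o(1)\to-\infty .
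\]
This contradicts $\vr\ge M^{-1}$. \qed

\section{Statistical solutions}\label{S7}

We follow the push forward construction of \cite{FL}. Fix the parameters and a Lipschitz forcing independent of time, with $Q\ge0$. Define the phase space $X=\bigcup_{K\in\mathbb{N}}X_K$, where
\[
X_K=\Big\{(\vr,\vm,\En)\in L^1\times L^{3,1}\times L^{3/2,1}\ \Big|\ K^{-1}\le\vr\le K,\ 2\vr\En\ge|\vm|^2\Big\},
\]
with the metric of $L^1\times L^{3,1}\times L^{3/2,1}$. Each $X_K$ is closed. We adjoin an isolated point $\mathbf U_\infty$ and write $X_\infty=X\cup\{\mathbf U_\infty\}$. For $\mathbf U\in X$, let $S_t\mathbf U=(\vr,\vr\vu,\vr E)(t)$ if $t<\Tm[\mathbf U]$, and $S_t\mathbf U=\mathbf U_\infty$ otherwise. Set $S_t\mathbf U_\infty=\mathbf U_\infty$.

\begin{mdframed}
\begin{Theorem}[{\bf Statistical solutions}]\label{Tss}
The maps $S_t:X_\infty\to X_\infty$ are Borel. The operators $\mathcal M_t\cV=\cV\circ S_t^{-1}$ form a Markov semigroup on the Borel probability measures on $X_\infty$. If $\cV_n\to\cV$ narrowly in some $X_K$, then
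\[
\limsup_{n\to\infty}\cV_n\{\Tm\le t\}\le\cV\{\Tm\le t\}.
\]
If, moreover, $\cV\{\Tm\le t\}=0$, then $\mathcal M_t\cV_n\to\mathcal M_t\cV$ narrowly.
\end{Theorem}
\end{mdframed}

\begin{proof}
By \eqref{lorentz}, convergence in $X_K$ implies $D_n\wto D$. Theorem \ref{Tst} then shows that $\{\Tm>t\}$ is open in $X_K$ and that $S_t$ is continuous on this set. Here we use that a sequence which is bounded in $L^\infty$ and converges in $L^1$ also converges in both Lorentz spaces. Hence $S_t$ is Borel.

The identity $S_{t+s}=S_tS_s$ follows from uniqueness and \eqref{flow}. The last two assertions follow from the portmanteau theorem and the continuous mapping theorem.
\end{proof}

\section{Applications, Monte Carlo method with piecewise constant data}\label{S8}

Let $\Pi_h$ replace $(\vr,\vm,\En)$ by its averages over the cells of a uniform mesh of size $h$. By Jensen's inequality, $\Pi_h$ maps $X_K$ into itself. The operators $\Pi_h$ are uniformly bounded on $L^1\times L^{3,1}\times L^{3/2,1}$, where continuous functions are dense. Hence $\Pi_h\mathbf U\to\mathbf U$ in $X_K$ as $h\to0$.

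Let $\mathbf U^1,\mathbf U^2,\dots$ be independent copies of an $X$--valued random variable $\mathbf U$, and suppose that $\Tm[\mathbf U]>t$ almost surely. For any bounded continuous function $F$ on $X_\infty$,
\[
\mathbb E\,\Big|\frac1N\sum_{j=1}^NF(S_t\Pi_h\mathbf U^j)-\mathbb E\,F(S_t\mathbf U)\Big|\le\frac{\sup|F|}{\sqrt N}+\mathbb E\,\big|F(S_t\Pi_h\mathbf U)-F(S_t\mathbf U)\big| .
\]
The last term tends to zero as $h\to0$, by Theorem \ref{Tst} and dominated convergence. Thus the Monte Carlo averages of the exact solutions with piecewise constant data converge as $N\to\infty$ and $h\to0$, with no relation required between $N$ and $h$.

\end{document}
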